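\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{con}{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A lower bound of $P(G,L)-P(G,k)$ for $k\ge(1+o(1))\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a simple graph of maximum degree $\Delta$ with chromatic polynomial $P(G,k)$, and let $P(G,L)$ count its colorings from a $k$-assignment $L$. We prove that for every $\eps>0$ there are $k_0$ and $\gamma>0$ such that
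$P(G,L)\ge P(G,k)\exp\bigl(\gamma k^{-2}\sum_{uv\in E}|L(u)\setminus L(v)|\bigr)$
whenever $k\ge\max\{k_0,(1+\eps)\Delta\}$. Hence the list-color function equals the chromatic polynomial for $k\ge(1+o(1))\Delta$. The best previous condition in terms of $\Delta$ was $k\ge 23.41\Delta$, and the leading constant $1$ is optimal.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $[k]=\{1,\dots,k\}$, and $\Delta(G)$ for the maximum degree of $G$. The degree of a vertex $v$ is $d(v)$, and its open and closed neighborhoods are $N(v)$ and $N[v]$. Birkhoff's \emph{chromatic polynomial} $P(G,k)$ counts the proper colorings of $G$ with colors in $[k]$; see \cite{birk}.

In list-coloring, which goes back to Vizing \cite{viz} and to Erd\H os, Rubin and Taylor \cite{ert}, an \emph{assignment} $L$ gives each vertex $v$ a set $L(v)$ of permitted colors. It is a \emph{$k$-assignment} if all these sets have size $k$. Let $P(G,L)$ count the proper colorings that use only permitted colors. The least value of $P(G,L)$ over all $k$-assignments is the \emph{list-color function} $P_l(G,k)$.

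Equal lists show that $P_l(G,k)\le P(G,k)$, and Kostochka and Sidorenko \cite{kos} asked when equality holds. Let $\tau(G)$ be the least $r\ge\chi(G)$ such that it holds for all $k\ge r$. Donner \cite{don} proved that $\tau(G)$ is finite, and Thomassen \cite{tho} that $\tau(G)\le |V(G)|^{10}+1$. For graphs with $m$ edges, Wang, Qian and Yan \cite{wqy} obtained a bound of about $1.135m$. Dong and Zhang \cite{dz} reduced it to $m-1$ for $m\ge4$, by bounding $P(G,L)-P(G,k)$ below by a multiple of
\[
D(L):=\sum_{uv\in E(G)}|L(u)\setminus L(v)|.
\]
They conjectured a bound linear in $|V(G)|$ or in $\Delta(G)$. Zhang and Dong \cite{zd} recently confirmed this: for connected $G$ with $\Delta(G)\ge3$ and $k\ge23.41\Delta(G)$, they showed that $P(G,L)\ge P(G,k)\exp(10^{-6}D(L)/k^2)$. In terms of $m$, Zhao, Yan and Lu \cite{zyl} showed that the largest value of $\tau(G)$ has order $m/\log m$.

This article finds the best leading constant in terms of the maximum degree.

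\begin{theo}\label{main}
For every $\eps\in(0,1)$ there are $k_0$ and $\gamma>0$ with the following property. For any graph $G$, any integer $k\ge\max\{k_0,(1+\eps)\Delta(G)\}$ and any $k$-assignment $L$ of $G$,
\[
P(G,L)-P(G,k)\ge\left(\exp\Bigl(\frac{\gamma}{k^2}\sum_{uv\in E(G)}|L(u)\setminus L(v)|\Bigr)-1\right)P(G,k).
\]
\end{theo}

In this range, therefore, $P(G,L)=P(G,k)$ only if adjacent vertices have equal lists. Since $\tau(K_{\Delta+1})\ge\Delta+1$, we also obtain the following.

\begin{cor}\label{cor}
The maximum of $\tau(G)$ over all graphs of maximum degree $\Delta$ is $(1+o(1))\Delta$ as $\Delta\to\infty$.
\end{cor}

The optimality does not rest on the convention $\tau\ge\chi$; see Proposition~\ref{sharp}. Our $k_0$ is very large, so for small $\Delta$ the bound of \cite{zd} remains the better one.

The proof does not use broken cycles or polymer expansions. We compare the color classes of a random coloring with independent hard-core models, for which the desired inequality is a form of Shearer's entropy inequality, with a gain of order $D(L)/k^2$. The main task is to keep the error of the comparison at $o(D(L)/k^2)$, however large $G$ is.

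For this we need a Poincar\'e inequality. Boban, Chen, Feng, Guo, Liu, Liu, Yang and Zhang \cite[Theorem 3.1]{bob}, building on Yang \cite{yang}, proved one for lists $L(v)\subseteq[q]$ with $|L(v)|-d(v)=\Omega(q)$. We must allow arbitrarily many colors, and also some conflicts between different colors, so we prove the required extension in full. The plan of that proof is theirs. It uses Yang's hidden hard-core model, path coupling of Kempe flips, Bochner-type estimates, and an induction that improves its own constant.

Section~\ref{s2} introduces the coloring systems we work with. Section~\ref{s3} compares them with hard-core models, and Section~\ref{s4} proves the Poincar\'e inequality. Section~\ref{s5} estimates the effect of adding conflicts. Theorem~\ref{main} is proved in Section~\ref{s6}, and Section~\ref{s7} discusses its sharpness.

Throughout Sections~\ref{s2}--\ref{s6}, $\eps$ is fixed, $k$ is sufficiently large, and
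\[
s=\lfloor\eps k/4\rfloor,\qquad \beta=\eps/50,\qquad \delta=\exp(-\sqrt{\ln k}).
\]
The graph $G=(V,E)$ always has maximum degree at most $k-2s$, as it does in Theorem~\ref{main}. The letter $C$ and the notation $O(\cdot)$ stand for constants that depend only on $\eps$.

\section{Systems and hard-core models}\label{s2}

A \emph{system} $M$ consists of a graph $G$, an assignment $L$ with $|L(v)|\le k$ for all $v$, and a graph $\Gamma$ on the \emph{nodes} $(v,c)$, $c\in L(v)$. The edges of $\Gamma$ are called \emph{conflicts}, and they join only nodes of adjacent vertices. Any two nodes $(u,c),(v,c)$ with $uv\in E$ are in conflict. All other conflicts are called \emph{extra}. We require the following.
\begin{itemize}
\item[(S1)] Each node is in at most $\delta k$ extra conflicts, and at most one of them goes to any given vertex.
\item[(S2)] Each vertex $v$ has a set of at least $d(v)+s$ nodes such that no node is in conflict with two of them.
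\end{itemize}
Put $\eta(M)=k^{-1/4}$ if $M$ has no extra conflicts, and $\eta(M)=\sqrt\delta$ otherwise.

A \emph{coloring} $x$ chooses one node $(v,x_v)$ at each vertex, with no conflict between the chosen nodes. We also regard it as a set of nodes. Let $Z(M)$ be the number of colorings and $X$ a uniformly random one. Let $\cA_v(x)$ be the set of $c\in L(v)$ for which $(v,c)$ conflicts with no node of $x$, and put $A_v=|\cA_v|$. By (S2), $Z(M)>0$ and $s\le A_v\le k$. Given the other colors, $X_v$ is uniform on $\cA_v$.

Fixing the colors of some vertices, and deleting these vertices and all nodes in conflict with their colors, gives another system. We call it a \emph{pinning} of $M$. By exposing the neighbors of $v$ one at a time, we get, for $a,b\in L(v)$,
\begin{equation}\label{avail}
\Pr(a,b\in\cA_v)\ge(1-4/s)^k\ge 1/C,\qquad 1/(Ck)\le\Pr(X_v=a)\le 1/s.
\end{equation}

A random set $S$ of nodes is \emph{sparse} if, for every $r$, it contains any $r$ given nodes with probability at most $(2/s)^r$. For example, $X$ is sparse. If $S$ is sparse, $0\le w_x\le1$ and $\sum_x w_x\le k$, then expanding $\prod_{x\in S}(1+(e^{w_x}-1))$ shows that its mean is at most $e^{4k/s}$. Thus
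\begin{equation}\label{tail}
\Pr\Bigl(\sum_{x\in S}w_x\ge t\Bigr)\le Ce^{-t}.
\end{equation}

A \emph{switch} $\sigma=(v,\{a,b\})$, with $a\ne b$, exchanges the colors $a$ and $b$ at $v$ if $x_v\in\{a,b\}\subseteq\cA_v(x)$, and otherwise fixes $x$. For a function $h$ on colorings, let $\nabla_\sigma h(x)=h(x)-h(\sigma x)$. Inner products and norms of such functions refer to the uniform measure. Define
\[
\cL_v=\frac1k\sum_{\sigma\text{ at }v}\nabla_\sigma,\qquad \cL=\sum_v\cL_v,\qquad
\cE_v(h)=\ip{h}{\cL_vh}=\frac1{2k}\sum_{\sigma\text{ at }v}\|\nabla_\sigma h\|^2,
\]
and put $\cE_W=\sum_{v\in W}\cE_v$ and $\cE=\cE_V$. We have $\cL_vh=(A_v/k)(h-\E_vh)$, where $\E_v$ averages over the color of $v$. Hence the nonzero eigenvalues of $\cL_v$ lie in $[s/k,1]$.

A nonnegative vector $\ell$ \emph{controls} $f$ if $|f(x)-f(x')|\le\sum_{v:x_v\ne x'_v}\ell_v$ for all colorings $x,x'$. In that case $\cE(f)\le\|\ell\|_2^2$. The function $\ln A_v$ is controlled by $(2/s)\one_{N(v)}$.

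\begin{lem}\label{semi}
Suppose that $\ell$ controls $f$, and let $\mathbf A$ be the adjacency matrix of $G$. For $t\ge0$, a switch at $v$ changes $e^{-t\cL}f$ by at most $(e^{4t\mathbf A/k}\ell)_v$. The matrix $e^{4t\mathbf A/k}$ has norm at most $e^{4t}$ on both $\ell_2$ and $\ell_\infty$.
\end{lem}

\begin{proof}
In the chain generated by $-\cL$, each node is proposed at rate $1/k$ and is accepted if it is available. Run two copies with the same proposals, from colorings that differ only at $v$. A vertex at which they agree starts to disagree at rate at most $4/k$ times the number of its disagreeing neighbors. So the vector $p$ of disagreement probabilities satisfies $p'\le4\mathbf Ap/k$, which gives the first claim. The second holds because $\Delta(G)\le k$.
\end{proof}

Fix a positive integer $\kappa$, and call $M$ \emph{$\kappa$-good} if $\Var f\le\kappa\cE(f)$ for all $f$. Until $\kappa$ is chosen in Theorem~\ref{poin}, the lower bound on $k$ and the terms $o(1)$ may depend on $\kappa$, but \emph{the constants $C$ do not}. Put
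\[
y_v=-\E\ln A_v(X),\qquad \bar\lambda_v=e^{y_v}\in[1/k,1/s],\qquad \Lambda_v=e^\beta\bar\lambda_v\le2/s.
\]

We recall the argument of \cite{as} for concentration. If $M$ is $\kappa$-good and $\ell$ controls $f$, then $\Var(e^{tf/2})\le\frac14\kappa t^2\|\ell\|_2^2\,\E e^{tf}$. Applying this to $t,t/2,t/4,\dots$ gives $\E e^{t(f-\E f)}\le2$ whenever $\kappa t^2\|\ell\|_2^2\le1$. In particular,
\begin{equation}\label{conc}
\Pr\bigl(|\ln A_v+y_v|>k^{-1/4}\bigr)\le4\exp\bigl(-k^{1/4}/(C\sqrt\kappa)\bigr).
\end{equation}

The \emph{hard-core model} on a graph $H$ with activities $\lambda_x\ge0$ chooses an independent set $S$ with probability $\prod_{x\in S}\lambda_x/I(H,\lambda)$, where $I(H,\lambda)$ is the normalizing sum. The next construction is Yang's \cite{yang}, with the activities adjusted in the spirit of \cite{bob}.

Fix a color $c$, and let $\theta_v(x)=\min\{\Lambda_v,1/(A_v(x)-1)\}\ge1/k$. Obtain $Y$ from $X$ as follows. Independently, each $v$ with $X_v=c$ takes each color of $\cA_v(X)\setminus\{c\}$ with probability $\theta_v(X)$, and keeps $c$ with the remaining probability. Let $T$ be the set of vertices whose color changes. We call $(Y,T)$ the \emph{erasure} of $c$. Color classes are independent in $G$, so $Y$ is a coloring. It is sparse because $1/s+2/s^2\le2/s$. Define
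\[
\lambda^c_v(Y)=\theta_v(Y)\,\one[Y_v\ne c,\ c\in\cA_v(Y)],\qquad \bar\lambda^c_v=\bar\lambda_v\one[c\in L(v)].
\]

\begin{lem}\label{erase}
Given $Y$, the set $T$ follows the hard-core model on $G$ with activities $\lambda^c(Y)$. If $M$ is $\kappa$-good, then $\E\lambda_v^c(Y)\ge(1-o(1))\bar\lambda^c_v$ for all $v$. Moreover, for each vertex $w$, with probability at least $1-\exp(-(\ln k)^4)$ the coloring $Y$ does not use $c$ on $N[w]$ and
\begin{equation}\label{near}
\sum_{z\in N[w]}|\lambda_z^c(Y)-\bar\lambda^c_z|\le C\eta(M).
\end{equation}
\end{lem}

\begin{proof}
The colorings $X$ that can yield $Y$ arise from $Y$ by giving color $c$ to an independent set $T$ on which $\lambda^c(Y)>0$. Every vertex of color $c$ in $X$ has the same neighboring colors in $X$ and $Y$. So the probability of passing from $X$ to $Y$ is $\prod_{v\in T}\theta_v(Y)$ times a function of $Y$. This proves the first claim.

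By \eqref{tail}, a vertex $z$ has fewer than $\sqrt k$ neighbors of color $c$ in $X$, except with probability $Ce^{-\sqrt k}$. If in addition the event in \eqref{conc} fails at $z$, then $\theta_z(Y)=(1+O(k^{-1/4}))\bar\lambda_z$ and $Y_z\ne c$. Apply this to all $z$ within distance $2$ of $w$. It remains to consider those $z\in N[w]$ for which $(z,c)$ has an extra conflict with $Y$. A given $z$ is of this kind with probability $O(\delta)$, which gives the bound on the mean. Now give each node the weight $1/(\delta k)$ for each of its extra conflicts with $N[w]\times\{c\}$. By (S1) and \eqref{tail}, there are at most $\sqrt\delta\,k$ such vertices $z$, except with probability $C\exp(-1/\sqrt\delta)$. The exceptional probabilities add up to less than $\exp(-(\ln k)^4)$.
\end{proof}

\section{Bounds for the hard-core model}\label{s3}

In this section, $M$ is a $\kappa$-good system. The first lemma is a weighted variant of the coupling independence obtained from Kempe flips in \cite[Section 5]{bob}.

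\begin{lem}\label{flip}
Let $S$ follow the hard-core model on $\Gamma$ with activities $0\le\lambda_{(v,c)}\le\Lambda_v$. Let $\omega:V\to(0,\infty)$ satisfy $\omega(u)\le e^{\beta^2}\omega(v)$ whenever $uv\in E$. Suppose that adding a node of any vertex $u$ changes $f(S)$ by at most $\omega(u)$. Then, for every node $x=(v,c)$,
\begin{equation}\label{infl}
|\E f(S)-\E(f(S)\mid x\notin S)|\le C\lambda_x\omega(v).
\end{equation}
Consequently, for all real numbers $a_x$,
\begin{equation}\label{hcvar}
\Var\sum_{x\in S}a_x\le\frac Ck\sum_xa_x^2.
\end{equation}
\end{lem}

\begin{proof}
Let $n_0$ be the total number of colors. We define a Markov chain on the independent sets of positive weight. From $S$, one step is as follows.
\begin{enumerate}
\item Choose one of the $n_0^2$ ordered pairs $(a,b)$ of colors uniformly. Independently of $S$, take an erasure $(Y,T)$ of $b$, and put $\mu=\lambda^b(Y)$.
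\item Let $S_a=\{u:(u,a)\in S\}$. Put $\tilde\lambda_u=\lambda_{(u,a)}$ if $(u,a)$ is a node having no extra conflict with $S$, and $\tilde\lambda_u=0$ otherwise. Independently, declare each $u\in S_a\setminus T$ \emph{movable} with probability $\min\{1,\mu_u/\tilde\lambda_u\}$, and each $u\in T\setminus S_a$ with probability $\min\{1,\tilde\lambda_u/\mu_u\}$.
\item Choose a single uniform $t\in(0,1)$. Exchange $S_a$ and $T$ on every component $K$ of $G[S_a\triangle T]$ whose vertices are all movable and which satisfies $t\le1/|K|-\beta$.
\end{enumerate}

The hard-core model is stationary. To see this, condition on $a,b,t,Y$, on the nodes of $S$ whose color is not $a$, and on $S_a\cap T$ and $S_a\triangle T$. The components are then split between $S_a$ and $T$ independently, each in at most two ways. For either splitting of $K$, its weight times the probability that all its vertices are movable is $\prod_{u\in K}\min\{\tilde\lambda_u,\mu_u\}$. This is detailed balance.

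Use the Hamming distance in which the nodes of $u$ have weight $\omega(u)$. Couple the steps from $S$ and $S\cup\{x\}$, where $x=(v,c)\notin S$, by using the same random choices. Given all choices except $t$, let $\phi(K)$ be $|K|$ times the probability that $K$ is exchanged. Thus $\phi(K)=\max\{1-\beta|K|,0\}$ if all of $K$ is movable, and $\phi(K)=0$ otherwise. An exchanged component that meets $N[v]$ has fewer than $1/\beta$ vertices, so their weights are at most $e^\beta\omega(v)$.

Suppose that $a\ne c$. A component is treated differently in the two copies only if it contains some $u\in T$ such that $(u,a)$ has an extra conflict with $x$. Each such $u$ adds at most $e^\beta\omega(v)$ to the expected distance.

Suppose that $a=c$. If $v\in T$, then $\{v\}$ is a component in the first copy, all other components coincide, and the distance does not grow. If $v\notin T$, then $v$ merges $r\le|N(v)\cap T|$ components $K_1,\dots,K_r$ of the first copy into one component $K$ of the second. When $K$ is exchanged, so are all the $K_i$, and the copies coalesce. Otherwise they differ at $x$ and on the exchanged $K_i$. Hence the expected change of the unweighted distance is
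\[
\sum_{i=1}^r\phi(K_i)-\phi(K)\le r-(1-\beta)\one[v\text{ is movable}].
\]
The inequality is clear if $v$ is not movable or some $\phi(K_i)$ is $0$. In the remaining case it follows from $|K|=1+\sum_i|K_i|$. With weights, the expected change is therefore at most $\omega(v)\bigl(e^\beta r-(1-\beta)\one[v\text{ is movable}]\bigr)$.

We now sum over $(a,b)$. As $T$ lies in the class of $b$, we have $\sum_b\Pr(u\in T)\le1$ for every $u$. When $a=c$, Lemma~\ref{erase} gives
\[
\sum_b\Pr(v\notin T,\ v\text{ is movable})\ge\sum_b\frac{\E\lambda_v^b(Y)}{\Lambda_v}-1\ge(e^{-\beta}-o(1))(d(v)+s).
\]
So the sum of the expected changes, divided by $\omega(v)$, is at most
\[
e^\beta(d(v)+\delta k)-(1-\beta)(e^{-\beta}-o(1))(d(v)+s)\le-s+4\beta k+o(k)\le-s/2.
\]
By path coupling \cite{bd}, one step contracts the Wasserstein distance by the factor $1-s/(2n_0^2)$.

Next, compare this chain with the one in which $\lambda_x$ is replaced by $0$, starting from the same set $S\not\ni x$. The steps differ only if $a=c$, $b\in L(v)$, $v\in T$ and $v$ is movable. Since $\Pr(v\in T\mid Y)\le\mu_v$, this has probability at most $k\lambda_x/n_0^2$, and the expected distance is then at most $2\omega(v)$. The Wasserstein distance $W$ between the two stationary laws thus satisfies
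\[
W\le\frac{2k\lambda_x\omega(v)}{n_0^2}+\Bigl(1-\frac{s}{2n_0^2}\Bigr)W.
\]
This proves \eqref{infl}.

Finally, the left side of \eqref{infl} is at least $|\Cov(f(S),\one[x\in S])|$. Take $\omega=1$ and let $f$ be a signed sum of indicators of nodes. It follows that the covariance matrix of these indicators has absolute row sums at most $C/k$, which gives \eqref{hcvar}.
\end{proof}

We can now compare $X$ with a hard-core model locally.

\begin{lem}\label{local}
Let $S$ follow the hard-core model on $\Gamma$ with activity $\bar\lambda_v$ at every node of $v$, and let $\eta=\eta(M)$. The probabilities of the following events for $X$ and for $S$ differ by $O(\eta/k)$ in cases (i) and (ii), and by $O(\eta/k^2)$ in case (iii):
\begin{itemize}
\item[(i)] a given node $(v,c)$ is present;
\item[(ii)] a given node of $v$, isolated in $\Gamma$, is present, and some neighbor of $v$ has a given color $c$;
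\item[(iii)] two given non-conflicting nodes $(v,c),(v',c')$, with $v\ne v'$ and $c\ne c'$, are present.
\end{itemize}
\end{lem}

\begin{proof}
Let $B_{v,c}$ be the event that no neighbor of $v$ has color $c$. For activities $\lambda\le\Lambda$ on $G$, let $\psi(\lambda)=I(G-N(v),\lambda)/I(G,\lambda)$, and put $\psi_{v,c}=\psi(\bar\lambda^c)$ and $r=(\ln k)^2$. We claim that $\psi(\lambda)=\psi_{v,c}+O(\eta)$ if $\lambda$ satisfies \eqref{near}, in place of $\lambda^c(Y)$, for all $w$ within distance $r$ of $v$.

Along the segment from $\bar\lambda^c$ to $\lambda$, the derivative of $\ln\psi$ is
\[
\E(f\mid N(v)\text{ is empty})-\E f+O(\eta),\qquad\text{where } f=\sum_{z\notin N(v)}(\lambda_z-\bar\lambda^c_z)\one[N[z]\text{ is empty}].
\]
Here the expectations refer to the current hard-core model, and $O(\eta)$ accounts for the terms with $z\in N(v)$. Let $\omega(w)=\exp(\beta^2\min\{\operatorname{dist}(v,w),r\})$. Adding a vertex $w$ changes $f$ by at most $C\eta\,\omega(w)$, because $e^{-\beta^2r}\le\eta$. Apply \eqref{infl} to the neighbors of $v$ in turn, with activity $0$ on all colors other than $c$. This shows that the derivative is $O(\eta)$, as claimed.

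Let $Y$ come from the erasure of $c$. By Lemma~\ref{erase} and a union bound over at most $k^{r+1}$ vertices, $\Pr(B_{v,c}\mid Y)=\psi_{v,c}+O(\eta)$ with probability $1-O(1/k)$. For $c'\ne c$, the event $B_{v',c'}$ holds for exactly one of $X$ and $Y$ with probability $O(1/k)$. Hence, for $X$,
\begin{equation}\label{two}
\Pr(B_{v,c})=\psi_{v,c}+O(\eta),\qquad \Pr(B_{v,c}\cap B_{v',c'})=\psi_{v,c}\psi_{v',c'}+O(\eta).
\end{equation}
The same holds for $S$. Indeed, given its nodes of other colors, its nodes of color $c$ follow the model with activities $\bar\lambda^c$, set to $0$ where there is an extra conflict. As $S$ is sparse, these zeros are bounded exactly as in Lemma~\ref{erase}.

To finish, condition on everything outside the one or two vertices (for $X$) or nodes (for $S$) in the event. If the required nodes are not blocked, their conditional probability for $X$ is $1/A_v$, or $(1+O(1/k))/(A_vA_{v'})$ in case (iii). For $S$ it is $(1+O(1/k))\bar\lambda_v$, or $(1+O(1/k))\bar\lambda_v\bar\lambda_{v'}$. A node is blocked by an extra conflict with probability $O(\eta)$. By \eqref{conc} and \eqref{two}, in both models the three probabilities are
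\[
\bar\lambda_v(\psi_{v,c}+O(\eta)),\qquad \bar\lambda_v(1-\psi_{v,c}+O(\eta)),\qquad \bar\lambda_v\bar\lambda_{v'}(\psi_{v,c}\psi_{v',c'}+O(\eta)).\qedhere
\]
\end{proof}

\section{An upper bound of $\Var f$}\label{s4}

In this section we show that every system is $\kappa$-good for a suitable $\kappa=\kappa(\eps)$, following the plan of \cite{bob}.

For switches $\sigma,\sigma'$ at different vertices $u,v$, write
$\ip{\nabla_\sigma h}{\nabla_{\sigma'}h}=B(\sigma,\sigma')+R(\sigma,\sigma')$.
Only colorings changed by both switches contribute. We put them into $R$ if the two new nodes are in conflict, and into $B$ otherwise. The colorings in $B$ form quadruples $x,\sigma x,\sigma'x,\sigma\sigma'x$, and each quadruple contributes
\begin{equation}\label{square}
\bigl(h(x)-h(\sigma x)-h(\sigma'x)+h(\sigma\sigma'x)\bigr)^2/Z(M)\ge0.
\end{equation}
We have $R=0$ unless $uv\in E$. A node conflicts with at most two nodes of any vertex, so the inequality $|ab|\le(a^2+b^2)/2$ gives
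\begin{equation}\label{cross}
\frac1{k^2}\sum_{\sigma\text{ at }u}\ \sum_{\sigma'\text{ at }v}|R(\sigma,\sigma')|\le\frac2k\bigl(\cE_u(h)+\cE_v(h)\bigr).
\end{equation}
Let $\cL^c=k^{-1}\sum\nabla_\sigma$, where the sum is over all switches that involve the color $c$.

\begin{lem}\label{boch}
If $M$ is $\kappa$-good, then $\sum_c\|\cL^ch\|^2\le2\|\cL h\|^2$ for all $h$.
\end{lem}

\begin{proof}
Let $j(\sigma,\sigma')$ be the number of colors common to $\sigma$ and $\sigma'$. Then
\[
\sum_c\|\cL^ch\|^2-\|\cL h\|^2=\frac1{k^2}\sum_{\sigma,\sigma'}(j(\sigma,\sigma')-1)\ip{\nabla_\sigma h}{\nabla_{\sigma'}h}.
\]
Among pairs at the same vertex, only those with $\sigma=\sigma'$ contribute, and they give $2\cE(h)/k$. Consider a coloring counted in $R$. If the conflict is not extra, then the new colors are equal and the old ones differ, so $j=1$. By (S1), extra conflicts contribute at most $2\delta\cE(h)$ in total.

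A term $B$ contributes positively only if $j=2$, and then $u$ and $v$ are not adjacent. Fix the colors of all other vertices. View $h$ as a matrix on $\cA_u\times\cA_v$, and let $\tilde h$ be its projection onto the matrices with zero row and column sums. The squared differences in \eqref{square} add up to $A_uA_v\sum\tilde h_{ab}^2$, while those with $j=2$ add up to at most $4k\sum\tilde h_{ab}^2$. So the terms with $j=2$ form at most a fraction $4k/s^2$ of the sum of all $B$. Expanding $\|\cL h\|^2$ and using \eqref{cross}, we get $k^{-2}\sum B\le\|\cL h\|^2+4\cE(h)$. Since $\cE(h)\le\kappa\|\cL h\|^2$, the displayed difference is at most $o(1)\|\cL h\|^2$.
\end{proof}

\begin{lem}\label{si}
If $M$ is $\kappa$-good, then $\Var\sum_vf_v(X_v)\le C\sum_v\Var f_v(X_v)$ for all functions $f_v$.
\end{lem}

\begin{proof}
We first treat a single color $c$. Let $f$ be $\sum_va_v\one[X_v=c]$ minus its mean, and let $h=\int_0^\kappa e^{-t\cL}f\,dt$. Then $\cL h=f-e^{-\kappa\cL}f$. Switches that do not involve $c$ preserve $f$, so
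\begin{equation}\label{hf}
\ip f{\cL^ch}=\ip f{\cL h}\ge\tfrac12\|f\|^2,\qquad\|\cL h\|\le\|f\|,\qquad\cE(h)\le\kappa\|f\|^2.
\end{equation}
By Lemma~\ref{semi}, a switch at $v$ changes $h$ by at most $\ell_v$, where $\|\ell\|_2\le e^{4\kappa}\|a\|_2$.

Let $(Y,T)$ be the erasure of $c$. Write $X^{v\to b}$ for $X$ with $v$ recolored by $b$, and put
\[
\xi=\frac1k\sum_{v:\,X_v\ne c,\ c\in\cA_v(X)}\bigl(h(X)-h(X^{v\to c})\bigr)+\sum_{v\in T}\frac{h(X)-h(X^{v\to Y_v})}{k\theta_v(X)}.
\]
By the definition of the erasure, $\E(\xi\mid X)=\cL^ch$. Given $Y$, the first sum runs over the vertices that can be added to $T$. Adding $v$ multiplies the weight of $T$ by $\theta_v$, so the two sums cancel on average, and $\E(\xi\mid Y)=0$.

Given $X$, the vertices of color $c$ contribute to $\xi$ independently. If $\theta_v=1/(A_v-1)$, the contribution of $v$ has variance at most $2\E_v(h-\E_vh)^2$. The opposite case has probability $o(1)$ by \eqref{conc}, and there the variance is at most $\ell_v^2$. These bounds and cases do not depend on $X_v$, which equals $c$ with conditional probability at most $1/s$. By Lemma~\ref{boch} and \eqref{hf},
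\[
\E\xi^2\le\|\cL^ch\|^2+\frac Ck\cE(h)+\frac{o(1)}k\|\ell\|_2^2\le3\|f\|^2+\frac{\|a\|_2^2}k.
\]
Also, $\Var(f\mid Y)\le C\|a\|_2^2/k$ by Lemma~\ref{erase} and \eqref{hcvar}. Therefore
\[
\tfrac14\|f\|^4\le(\E f\xi)^2\le\E\Var(f\mid Y)\cdot\E\xi^2\le\frac{C\|a\|_2^2}k\Bigl(3\|f\|^2+\frac{\|a\|_2^2}k\Bigr),
\]
which gives $\|f\|^2\le C\|a\|_2^2/k$.

In general, we may assume that every $f_v(X_v)$ has mean $0$. Write $f=\sum_vf_v(X_v)=\sum_cf^c$, where $f^c=\sum_{v:c\in L(v)}f_v(c)\one[X_v=c]$, and solve $\cL h=f$. Then $\|f\|^2=\sum_c\Cov(f^c,\cL^ch)$. By the Cauchy--Schwarz inequality and Lemma~\ref{boch},
\[
\|f\|^2\le2\sum_c\Var f^c\le\frac Ck\sum_v\sum_{c\in L(v)}f_v(c)^2.
\]
The lemma now follows from \eqref{avail}.
\end{proof}

\begin{lem}\label{improve}
There is a constant $\kappa_1$, depending only on $\eps$, such that if $M$ and all its pinnings are $\kappa$-good, then $\Var f\le\kappa_1\cE(f)$ for all $f$.
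\end{lem}

\begin{proof}
We begin with the usual local-to-global argument \cite{al}. Applying Lemma~\ref{si} to $f_v=\E(f\mid X_v)$, together with the Cauchy--Schwarz inequality, gives $\sum_v\Var\E(f\mid X_v)\le C_1\Var f$ in every pinning, where $C_1=C_1(\eps)$. So revealing the color of a random one of $j$ unrevealed vertices retains, on average, at least a fraction $1-C_1/j$ of the variance.

Let $n=|V|$, and choose $\alpha=\alpha(\eps)>0$ with $(2\alpha)^{s/8}\le4^{-k}$. If $n\le s/8$, let $U=V$. Otherwise let $U$ be a uniformly random set of $\lceil\alpha n\rceil\ge2C_1$ vertices. In both cases,
\begin{equation}\label{block}
\Var f\le\alpha^{-2C_1}\,\E\Var(f\mid U,X_{V\setminus U}).
\end{equation}
Call a vertex of $U$ \emph{crowded} if it has more than $s/8$ neighbors in $U$. Let $U'$ be the set of vertices within distance $\kappa$ of a crowded vertex in $G[U]$. A given vertex is crowded with probability at most $2^k(2\alpha)^{s/8}\le2^{-k}$. Hence it lies in $U'$ with probability at most $k^{\kappa+1}2^{-k}\le1/\kappa$.

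Work in a pinning with vertex set $U$. Center $f$ there and solve $\cL h=f$, so that $\cE(h)\le\kappa\|f\|^2$. For some $r\in[\kappa]$, the set $W'$ of vertices at distance exactly $r$ from the set of crowded vertices has $\cE_{W'}(h)\le\|f\|^2$. Let $W$ be the set of vertices at greater, possibly infinite, distance. No vertex of $W\cup W'$ is crowded, and all neighbors of $W$ lie in $W\cup W'$. Expand $\|\cL h\|^2$, discard $\|\sum_{v\notin W}\cL_vh\|^2$, and apply \eqref{square} and \eqref{cross}. This gives
\[
\|f\|^2\ge\frac sk\cE_W(h)-\frac4k\cdot\frac s8\bigl(\cE_W(h)+\cE_{W'}(h)\bigr),
\]
so $\cE_W(h)\le C\|f\|^2$. As $U\setminus W\subseteq U'$,
\[
\|f\|^2=\ip f{\cL h}\le\sqrt{\cE_W(f)\cE_W(h)}+\sqrt{\cE_{U'}(f)\cE(h)}.
\]
Thus $\|f\|^2\le C\cE_U(f)+2\kappa\cE_{U'}(f)$. Averaging over the pinning and over $U$, and using \eqref{block}, completes the proof.
\end{proof}

\begin{theo}\label{poin}
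There is $\kappa=\kappa(\eps)$ such that, for all sufficiently large $k$, every system is $\kappa$-good.
\end{theo}

\begin{proof}
Take a vertex $v$ of a system, and let $f_v=\E(f\mid X_v)$. By \eqref{avail},
\[
\Var f_v\le\frac1{s^2}\sum_{a,b\in L(v)}(f_v(a)-f_v(b))^2\le C\cE_v(f_v)\le2C\bigl(\cE_v(f)+\|f-f_v\|^2\bigr).
\]
Hence $\Var f\le C_2\bigl(\cE_v(f)+\E\Var(f\mid X_v)\bigr)$ for some $C_2=C_2(\eps)$. Set $\kappa=\lceil C_2(1+\kappa_1)\rceil$, and take $k$ large enough for the preceding lemmas with this $\kappa$. We use induction on $|V|$, the empty system being trivial. All systems with fewer vertices are $\kappa$-good, so Lemma~\ref{improve} applies to each pinning of $v$. It gives $\E\Var(f\mid X_v)\le\kappa_1\cE(f)$, and so $\Var f\le\kappa\cE(f)$.
\end{proof}

\section{Bounds for the effect of adding conflicts}\label{s5}

From now on, $\kappa$ is as in Theorem~\ref{poin} and $\rho=1/(4\kappa+1)$. All systems have the same graph $G$ and exactly $k$ nodes at each vertex, and we identify their nodes with $V\times[k]$. For $z\in\mathbb R^V$, give every node of $v$ the activity $e^{z_v}$, and put
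\[
F_M(z)=\ln I(\Gamma,e^z)-\sum_vz_v,\qquad y(M)=(y_v)_{v\in V},\qquad g(M)=\operatorname{grad}F_M(y(M)).
\]
Like $Z(M)$, these depend only on $\Gamma$ and not on the colors of the nodes. The Hessian of $F_M$ is a covariance matrix, so $F_M$ is convex. By \eqref{hcvar},
\begin{equation}\label{hess}
\text{the Hessian of $F_M$ has norm at most $C$ wherever $z_v\le y_v+\beta$ for all $v$.}
\end{equation}

\begin{lem}\label{grad}
For any systems $M,M'$ with conflict sets $\Gamma,\Gamma'$, we have $\|g(M)\|_\infty\le C\eta(M)$ and
\[
\|g(M)-g(M')\|_2\le C\|y(M)-y(M')\|_2+C\sqrt{|\Gamma\triangle\Gamma'|}/k.
\]
\end{lem}

\begin{proof}
The coordinate $g(M)_v$ is the expected number of nodes of $v$ in the hard-core model, minus $1$. As $X$ has exactly one node of $v$, Lemma~\ref{local}(i) gives the first claim.

Let $z$ be the coordinatewise minimum of $y(M)$ and $y(M')$. Put $\Phi=F_M-F_{M'}$ and $b=\operatorname{grad}\Phi(z)$. By \eqref{hess}, it suffices to bound $\|b\|_2$. When all activities are at most $2/s$, adding one conflict multiplies $I$ by a factor between $1-4/s^2$ and $1$. So $|\Phi|\le C|\Gamma\triangle\Gamma'|/k^2$ in that region. Since $\|b\|_\infty\le k/s$, \eqref{hess} gives $\Phi(z+tb)-\Phi(z)\ge(t-Ct^2)\|b\|_2^2$ for $0\le t\le\beta s/k$. Taking $t$ to be a small constant completes the proof.
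\end{proof}

We use two kinds of \emph{moves}. An \emph{edge move} adds one extra conflict, and has \emph{cost} $q=k^{-2}$. A \emph{node move} gives an isolated node of a vertex $v$ a color $c$ not yet in the list of $v$, and so adds its conflicts with the nodes of color $c$ at the neighbors of $v$. It has cost $q=k^{-1}$. In either case at most $k^2q$ conflicts are added.

A \emph{stage} is a family of systems $M_A$, $A\subseteq[N]$, with two properties. First, for $i\notin A$, the system $M_{A\cup\{i\}}$ arises from $M_A$ by a move, and all these moves are of one kind. Second, for each $A$, the moves $i\notin A$ add pairwise disjoint sets of conflicts. The \emph{cost} of the stage is $Nq$.

\begin{lem}\label{resp}
In a stage, fix $A$ and a set $R$ of $r\ge1$ indices outside $A$. Put $u_i=y(M_{A\cup\{i\}})-y(M_A)$ and $u=\sum_{i\in R}u_i$. Then:
\begin{itemize}
\item[(i)] $\|u\|_2\le C\sqrt{rq}$;
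\item[(ii)] if $0<\eta\le1$, $Q\ge rq$, $\|b\|_\infty\le\eta$ and $\|b\|_2\le\sqrt Q$, then $|\ip bu|\le C\eta^\rho\sqrt{Qrq}$;
\item[(iii)] $\|u_i\|_\infty\le C/k$ and $\|u_i\|_2^2\le Ck^{-\rho}q$.
\end{itemize}
\end{lem}

\begin{proof}
Work in $M_A$. Let $B_i$ be the event that $X$ contains a conflict added by move $i$. Then $\Pr(B_i)\le Cq$, and the move conditions $X$ on the complement of $B_i$. If $A_v^i$ denotes the number of available colors after the move, then
\[
(u_i)_v=\E\bigl(\ln A_v-\ln A_v^i\mid\overline{B_i}\bigr)+\frac{\Cov(\ln A_v,\one_{B_i})}{1-\Pr(B_i)}.
\]
A new conflict at $v$ removes an available color only if its other node is present. So the first term lies between $0$ and $Ck^{-2}$ times the number of new conflicts at $v$. The second term is $O(q)$. This proves the first bound in (iii). Summed over $i\in R$, the first terms form a vector with $\ell_1$-norm $O(rq)$ and $\ell_\infty$-norm $O(1)$, and such a vector satisfies (i) and (ii).

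The inner product of $b$ with the sum of the second terms is $\Cov(f,W)$, where
\[
f=\sum_vb_v\ln A_v,\qquad W=\sum_{i\in R}\frac{\one_{B_i}}{1-\Pr(B_i)}.
\]
The function $f$ is controlled by a vector $\ell$ with $\|\ell\|_2\le C\|b\|_2$ and $\|\ell\|_\infty\le C\|b\|_\infty$. Let $n_v(x)$ count the conflicts at $v$ that are added by moves in $R$ and contained in $x$. A switch at $v$ changes $W$ by at most $2(n_v(x)+n_v(\sigma x))$. There are at most $k^2rq$ added conflicts in all, and at most $k$ at any node. Hence
\[
\sum_v\E n_v\le\sum_v\E n_v^2\le2k^2rq\,(s^{-2}+ks^{-3})\le Crq.
\]
By Theorem~\ref{poin}, $\Var W\le Crq$ and $\Var f\le C\|b\|_2^2$, which proves (i).

For any $t_0\ge0$, Lemma~\ref{semi} and Theorem~\ref{poin} give
\begin{align*}
|\Cov(f,W)|&=\Bigl|\int_0^{t_0}\frac1{2k}\sum_\sigma\ip{\nabla_\sigma e^{-t\cL}f}{\nabla_\sigma W}\,dt+\Cov(e^{-t_0\cL}f,W)\Bigr|\\
&\le Ce^{4t_0}\|b\|_\infty\,rq+Ce^{-t_0/\kappa}\|b\|_2\sqrt{rq}.
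\end{align*}
Choose $t_0$ with $e^{-t_0/\kappa}=\eta^\rho$. Then $e^{4t_0}\eta=\eta^\rho$, and (ii) follows. For the second bound in (iii), apply (ii) with $R=\{i\}$, $b=u_i/C$, $\eta=1/k$ and $Q=q$.
\end{proof}

For a fixed vector $g_*\in\mathbb R^V$, define
\[
\Theta(M)=\ln Z(M)-F_M(y(M))+\ip{g_*}{y(M)}.
\]
The next lemma shows that $\Theta$ changes much less than the cost of a stage.

\begin{lem}\label{stage}
Consider a stage of cost at most $Q$, and let $0<\eta\le1$.
\begin{itemize}
\item[(i)] For all $A$, we have $\|y(M_A)-y(M_\emptyset)\|_2=O(\sqrt Q)$.
\item[(ii)] If $\|b\|_\infty=O(\eta)$ and $\|b\|_2=O(\sqrt Q)$, then $\ip b{y(M_{[N]})-y(M_\emptyset)}=O(\eta^\rho Q)$.
\item[(iii)] Suppose that every system $M$ of the stage satisfies $\eta(M)\le\eta$, $\|g(M)-g_*\|_\infty=O(\eta)$ and $\|g(M)-g_*\|_2=O(\sqrt Q)$. Then $\Theta(M_{[N]})-\Theta(M_\emptyset)=O(\eta^\rho Q)$.
\end{itemize}
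\end{lem}

\begin{proof}
Perform the moves in a uniformly random order, using only those in $A$ for part (i). When a set $R$ of $r$ moves remains, the conditional mean of the next increment of $y$ is $u/r$, with $u$ as in Lemma~\ref{resp}. Since $\sum_{r\le N}\sqrt{q/r}\le2\sqrt Q$, parts (i) and (ii) follow by taking expectations.

For (iii), consider one move $M\to M'$, and write $y=y(M)$ and $y'=y(M')$. The numbers $Z(M')/Z(M)$ and $\exp(F_{M'}(y)-F_M(y))$ are the probabilities that $X$ and the hard-core set $S$, respectively, contain no new conflict. By Lemma~\ref{local}(ii) or (iii),
\[
\ln Z(M')-\ln Z(M)=F_{M'}(y)-F_M(y)+O(\eta q).
\]
Lemmas~\ref{grad} and~\ref{resp} give $\|g(M')-g(M)\|_2=O(\sqrt q)$. So, by \eqref{hess} and Lemma~\ref{resp}(iii),
\[
F_{M'}(y')-F_{M'}(y)=\ip{g(M')}{y'-y}+O(k^{-\rho}q)=\ip{g(M)}{y'-y}+O(k^{-\rho/2}q).
\]
As $\eta\ge k^{-1/4}$, we obtain
\[
\Theta(M')-\Theta(M)=-\ip{g(M)-g_*}{y'-y}+O(\eta^\rho q).
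\]
The vector $g(M)-g_*$ is determined before the move is chosen. By Lemma~\ref{resp}(ii), the inner product therefore has conditional mean $O(\eta^\rho\sqrt{Qq/r})$. Summing over $r$ proves (iii).
\end{proof}

\section{Proving Theorem~\ref{main}}\label{s6}

In this section, $L$ is a $k$-assignment of $G$, $D=D(L)$, and $V_c=\{v:c\in L(v)\}$. The gain in Theorem~\ref{main} comes from keeping track of the slack in the usual proof of Shearer's inequality \cite{cgfs}.

\begin{lem}\label{shearer}
If $1/k\le\lambda_v\le1/s$ for all $v$, then
\[
\sum_c\ln I(G[V_c],\lambda)-k\ln I(G,\lambda)\ge\frac{D}{Ck^2}.
\]
\end{lem}

\begin{proof}
Let $S$ follow the hard-core model on $G$, and let $H$ denote entropy. By Jensen's inequality,
\[
\ln I(G[W],\lambda)\ge H(S\cap W)+\sum_{v\in W}\Pr(v\in S)\ln\lambda_v
\]
for all $W\subseteq V$, with equality for $W=V$. Order $V$, let $W_v$ be the set of vertices before $v$, and put $n_v=\one[v\in S]$. Every vertex lies in exactly $k$ of the sets $V_c$. So, by the chain rule, the left side in the lemma is at least
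\[
\sum_cH(S\cap V_c)-kH(S)=\sum_v\sum_{c\in L(v)}\bigl(H(n_v\mid S\cap W_v\cap V_c)-H(n_v\mid S\cap W_v)\bigr).
\]

Fix $v$ and $c$, and let $U=(N(v)\cap W_v)\setminus V_c$. The corresponding summand is at least the mutual information of the events $v\in S$ and $S\cap U\ne\emptyset$, conditional on $S_0=S\cap W_v\cap V_c$. These events are disjoint. Disjoint events of probabilities $p,p'$ have mutual information at least $pp'$. Indeed, the mutual information is the sum over the four outcomes of the nonnegative terms $a\ln(a/b)-a+b$, where $a$ is the joint probability and $b$ is the product of the marginals, and one outcome has $a=0$ and $b=pp'$.

Call a vertex \emph{free} if it has no neighbor in $S_0$. If $v$ is free, then $\Pr(v\in S\mid S_0)\ge k^{-1}(1+1/s)^{-k}$. If $u\in U$ is free, then $\Pr(S\cap U=\{u\}\mid S_0)\ge k^{-1}(1+1/s)^{-2k}$. Both $u$ and $v$ are free with probability at least $(1+1/s)^{-2k}$. Hence the summand is at least $|U|/(Ck^2)$. The sizes $|U|$, over all $v$ and $c\in L(v)$, add up to $D$.
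\end{proof}

Next we number the lists so that adjacent vertices mostly agree. We use Broder's min-wise sampling \cite{bro} repeatedly; see \cite{bkptw} for related assignments with low switching cost.

\begin{lem}\label{number}
The lists can be numbered as $L(v)=\{c_{v,1},\dots,c_{v,k}\}$ so that
\[
\sum_{uv\in E}|\{i:c_{u,i}\ne c_{v,i}\}|\le2D\ln(k+1).
\]
\end{lem}

\begin{proof}
For $i=1,\dots,k$, take a fresh uniformly random order of all colors, and let $c_{v,i}$ be the first color of $L(v)$ that is not yet numbered. Fix $uv\in E$. Suppose that both remaining lists have size $r$, and that each has $\alpha$ colors missing from the other. The two choices differ exactly when the first color of the union is not common to both. This has probability $2\alpha/(r+\alpha)\le2\alpha/(r+1)$. In that case at least one vertex uses up a color that the other lacks, so $\alpha$ never increases. Summing over $r\in[k]$, the expected contribution of $uv$ is at most $2|L(u)\setminus L(v)|\ln(k+1)$.
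\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Number the lists as in Lemma~\ref{number}, and assume that $L$ uses no color in $[k]$. Call $i$ the \emph{old color} and $c_{v,i}$ the \emph{new color} of the node $(v,i)$. Let $M^0$ and $M^1$ be the systems without extra conflicts in which all nodes have their old and their new colors, respectively. Then $Z(M^0)=P(G,k)$ and $Z(M^1)=P(G,L)$. Let $\Gamma^0,\Gamma^1$ be their conflict sets, and put
\[
Q_1=\frac{|\Gamma^0\triangle\Gamma^1|}{k^2}\le\frac{4D\ln(k+1)}{k^2},\qquad Q_2=\frac{2Q_1}\delta.
\]
Call a node \emph{heavy} if it lies in more than $\delta k$ conflicts of $\Gamma^0\triangle\Gamma^1$, and \emph{light} otherwise. There are at most $kQ_2$ heavy nodes.

We first join $M^0$ to $M^1$ by a bounded number of stages. Partition $[k]$ into $J=\lceil k/s\rceil=O(1)$ groups of size at most $s$, and let $(v,i)$ belong to the group of $i$. For $0\le j\le J$, define a system $M_j$ without extra conflicts as follows. Each heavy node has a color used nowhere else. The light nodes in the first $j$ groups have their new colors, and the other light nodes have their old colors.

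Giving the heavy nodes their old colors is a stage of node moves from $M_0$ to $M^0$. Giving them their new colors is a stage of node moves from $M_J$ to $M^1$. These two stages have cost at most $Q_2$ each, and involve no extra conflicts.

For $j\in[J]$, let $\Gamma_j$ be the union of the conflict sets of $M_{j-1}$ and $M_j$. We claim that adding the missing conflicts of $\Gamma_j$ to either of these systems is a stage of edge moves. The conflicts added to $M_{j-1}$ lie in $\Gamma^1\setminus\Gamma^0$, and those added to $M_j$ lie in $\Gamma^0\setminus\Gamma^1$. They join light nodes, and above each edge of $G$ they form a matching. Thus (S1) holds.

For (S2), take the nodes of $v$ outside group $j$; there are at least $k-s\ge d(v)+s$ of them. A node in the first $j$ groups conflicts with them only through $\Gamma^1$, and any other node only through $\Gamma^0$. So no node conflicts with two of them, and the claim holds. These $2J$ stages have cost at most $Q_1$ each. The two stages that end at $\Gamma_j$ end with the same values of $Z$, $y$ and $F$.

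Put $g_*=g(M_0)$. By Lemmas~\ref{grad} and~\ref{stage}(i), every system $M$ in a stage of edge moves satisfies
\[
\|g(M)-g_*\|_\infty=O(\sqrt\delta),\qquad\|g(M)-g_*\|_2=O(\sqrt{Q_1}),
\]
and every system $M$ in a stage of node moves satisfies
\[
\|g(M)-g_*\|_\infty=O(k^{-1/4}),\qquad\|g(M)-g_*\|_2=O(\sqrt{Q_2}).
\]
Write $y^0=y(M^0)$ and $y^1=y(M^1)$. Apply Lemma~\ref{stage}(iii) to every stage. Also apply Lemma~\ref{stage}(ii) to every stage, with $b=g(M^0)-g_*$, $\eta=k^{-1/4}$ and $Q=Q_2$. This gives
\begin{equation}\label{err}
|\Theta(M^1)-\Theta(M^0)|+|\ip{g(M^0)-g_*}{y^1-y^0}|\le C\Bigl(\delta^{\rho/2}+\frac{k^{-\rho/4}}\delta\Bigr)\frac{D\ln k}{k^2}.
\end{equation}
By the choice of $\delta$, the right side is $o(1)\cdot D/k^2$, uniformly in $G$ and $L$.

By convexity, $F_{M^0}(y^1)-F_{M^0}(y^0)\ge\ip{g(M^0)}{y^1-y^0}$. The definition of $\Theta$ now yields
\[
\ln\frac{P(G,L)}{P(G,k)}\ge\bigl(F_{M^1}(y^1)-F_{M^0}(y^1)\bigr)+\Theta(M^1)-\Theta(M^0)+\ip{g(M^0)-g_*}{y^1-y^0}.
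\]
The graph $\Gamma^1$ is the disjoint union of the graphs $G[V_c]$, and $\Gamma^0$ consists of $k$ copies of $G$. So the first difference is at least $D/(Ck^2)$, by Lemma~\ref{shearer}. Together with \eqref{err}, this gives $\ln(P(G,L)/P(G,k))\ge\gamma D/k^2$ for some $\gamma=\gamma(\eps)>0$ and all sufficiently large $k$.
\end{proof}

\section{Concluding remarks}\label{s7}

The factor $1+\eps$ in Theorem~\ref{main} cannot be replaced by $1-\eps$, even for the weaker conclusion $P(G,L)\ge P(G,k)$. This follows from the degree reduction of Emden-Weinert, Hougardy and Kreuter \cite{ehk}.

\begin{pro}\label{sharp}
For every $k\ge2$ there is a graph $G$ with $\Delta(G)\le k+\sqrt k$ and $P_l(G,k)=0<P(G,k)$.
\end{pro}

\begin{proof}
Start with the bipartite graph $K_{k,k^k}$ and a $k$-assignment $L$ from which it has no coloring \cite{ert}. Let $t=\lceil\sqrt k\rceil+1$. If a vertex $w$ has degree $d>k+\sqrt k$, split it into $t$ independent copies that share its edges as evenly as possible. Join all copies to a new clique $K_{k-1}$, and give every new vertex the list $L(w)$. In any coloring from these lists, the copies receive the same color. So the new graph is still $k$-colorable and still has no coloring from its lists. The new degrees are at most $\max\{k-2+t,\ k-1+\lceil d/t\rceil\}<d$, and all other degrees are unchanged. Repeating this at a vertex of maximum degree eventually gives the required graph.
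\end{proof}

Theorem~\ref{main} settles the leading term, but not the exact threshold. Our proof needs $k-\Delta(G)$ to be a fixed fraction of $k$, and it needs $k$ to be large enough to absorb the factor $\ln k$ in \eqref{err}. We have not been able to prove or disprove the following statement.

\begin{con}
For every graph $G$, $P_l(G,k)=P(G,k)$ holds for all $k\ge\Delta(G)+1$.
\end{con}

Mizgerd \cite{miz} has recently shown that the Glauber dynamics on colorings mixes rapidly for all $k\ge\Delta(G)+2$. His methods may be useful in the remaining range.

\end{document}
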